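\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem*{thm*}{\sc Theorem}
\newtheorem*{cor*}{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}

\title{A Hamiltonian flow which is minimal on every energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a uniformly convex Hamiltonian on an infinite dimensional Hilbert space such that every orbit is dense in its energy level. It can be taken to be an arbitrarily small, compact and smoothing perturbation of any positive quadratic Hamiltonian whose spectrum is the closure of its interior, such as that of the Schr\"odinger operator $1-\Delta$ on $\R^d$. In particular, Herman's question on the existence of minimal energy surfaces has a positive answer in Hilbert space, even among convex surfaces close to the round sphere.
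\end{abstract}

\section*{Introduction}

A flow is called minimal if all its orbits are dense. The quasi-ergodic hypothesis of P.\ and T.\ Ehrenfest \cite{ehr11}, taken literally, asks a Hamiltonian flow to be minimal on its energy levels. In $\R^{2n}$ with $n\geq 2$, no smooth proper Hamiltonian has this property on all regular levels, because almost all of them carry a periodic orbit (see \cite[Chapter 4]{hz94}). Herman \cite{her98} asked whether at least a single compact regular level in $\R^{2n}$ can be minimal, and Fish and Hofer \cite{fh23} proved that this is impossible for $n=2$. A convex or starshaped level is not minimal for any $n\geq 2$, by the theorems of Weinstein \cite{wei78} and Rabinowitz \cite{rab78}. Katok \cite{kat73} constructed convex levels close to the sphere on which the flow is ergodic, but periodic orbits necessarily survive in his examples.

In infinite dimensions, a bounded convex level may have no periodic orbits, as shown by Abbondandolo and Majer \cite{am15}. Linear flows with continuous spectrum already display this phenomenon, but they have infinitely many first integrals and are far from being minimal. So one may ask whether convexity, or compactness of the nonlinear term, still forces a level to contain some proper closed invariant set. Minimal dynamical systems on Hilbert space, with no symplectic structure involved, were constructed by Fathi \cite{fat83}. For Hamiltonian PDEs with specially designed nonlinearities, Bourgain \cite{bou96} and Hani \cite{han14} found solutions whose higher Sobolev norms are unbounded. These results concern particular solutions, or generic solutions in a suitable subset.

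\medskip

In this note we show that no invariant set needs to survive, on any energy level. Let $\HH$ be an infinite dimensional separable complex Hilbert space, with real inner product $\langle\cdot,\cdot\rangle$, norm $|\cdot|$, and symplectic form $\omega_0(u,v)=\langle -iu,v\rangle$. Let $A$ be a self-adjoint operator, possibly unbounded, with spectrum $\sigma(A)\subset(0,+\infty)$. For $s\geq 0$, let $\HH^s$ be the domain of $A^{s/2}$, with norm $\|z\|_s:=|A^{s/2}z|$. We consider the Hamiltonian $H$ on the energy space $\HH^1$ and the corresponding equation:
\begin{equation}
\label{e:eq}
H(z)=\tfrac12\|z\|_1^2+h(z),\qquad \dot z=i\bigl(Az+\nabla h(z)\bigr).
\end{equation}
The perturbation $h$ will belong to the space $\PP$ of smooth functions $h:\HH\to\R$ with $h(0)=0$ and $\nabla h(0)=0$ such that, for every $k\geq 1$, the gradient $\nabla h$ is a smooth map from $\HH$ to $\HH^k$, it maps bounded sets to relatively compact ones, and
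\[
[h]_k:=\max_{1\leq j\leq k}\ \sup_{z\in\HH}\ \|d^j\nabla h(z)\|_{L^j(\HH;\HH^k)}<+\infty .
\]
These norms turn $\PP$ into a Fr\'echet space. For $h\in\PP$, equation \eqref{e:eq} has a global flow on each $\HH^s$. If $[h]_1$ is small, then $H$ is uniformly convex on $\HH^1$ and its positive levels are smooth bounded hypersurfaces.

\begin{thm*}
Assume that $\sigma(A)$ is the closure of its interior. For every $k\geq 1$ and $\varepsilon>0$ there exists $h\in\PP$ with $[h]_k<\varepsilon$ such that, for every $z\in\HH^1$, both the forward and the backward orbit of $z$ under \eqref{e:eq} are dense in the energy level
\[
\{v\in\HH^1\mid H(v)=H(z)\},
\]
with respect to the norm of $\HH^1$.
\end{thm*}

The assumption holds for the operators $1-\Delta$ and $\sqrt{1-\Delta}$ on $L^2(\R^d)$, which give the Schr\"odinger and Klein--Gordon equations, and for the discrete operator $1-\Delta$ on $\ell^2(\Z^d)$. Here are two consequences.

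\begin{cor*}
\begin{enumerate}[(i)]
\item For every $k$, there are smooth bounded uniformly convex hypersurfaces in $\HH$, arbitrarily $C^k$-close to the unit sphere, on which every characteristic is dense. Their Reeb flows are complete and minimal.
\item For $A=1-\Delta$ on $L^2(\R^d)$, there are arbitrarily small $h\in\PP$ such that, for every $s>1$, every nonzero solution of \eqref{e:eq} in $H^s(\R^d)$ is unbounded in $H^s(\R^d)$, both in the future and in the past.
\end{enumerate}
\end{cor*}

Statement (i) answers the Hilbert space version of Herman's question. We make no claim about the original question in $\R^{2n}$. The nonlinearity in (ii) is nonlocal and is built for the purpose. We do not know whether the theorem holds under the weaker assumption that $\sigma(A)$ has no isolated points.

\medskip

We now outline the proof. The Hamiltonian $H$ is a limit of integrable ones, as in the conjugation method of Anosov and Katok \cite{ak70,kat73}. This method was used to produce minimal diffeomorphisms by Fathi and Herman \cite{fh77}, and was developed in the symplectic setting in \cite{hp16,ls20}. Each of our approximations is nonlinear in finitely many modes only, and it has periodic orbits on every positive level. Hence no approximation can make all orbits nearly dense, and we must choose which orbits to treat at each step.

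We treat those starting at points with a small tail, that is, with little energy outside the modes used so far. The assumption on the spectrum supplies unused modes whose frequencies are as close as we wish to the old ones, so the old system can be doubled at an arbitrarily small cost. A first doubling makes the flow of the active modes periodic, in such a way that points with a small tail have the full period. After a second doubling, a slow exchange of energy carries all these points into the new copy. There we can act by a symplectomorphism which does not affect the initial points, and which steers their orbits close to all prescribed targets. Since the tail of each vector tends to zero, every orbit is treated at all late steps, although there is no step at which all of them are.

Cutting off by conserved quadratic functions, reserving a second copy of the coordinates for control, and replacing uniform estimates by the decay of the tail of each single vector are devices which Abbondandolo \cite{abb26} uses in his counterexample to non-squeezing in Hilbert space. The proof below relies on all three.

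\section{Setting and further comments}
\label{s:setting}

After rescaling time, we may assume that $A\geq 1$, so that $|z|\leq\|z\|_1$. We denote by $\Omega$ the interior of $\sigma(A)$. The Hamiltonian vector field of a function $G$ is $X_G=i\nabla G$. For a self-adjoint operator $B$ we set $Q_B(z):=\frac12\langle Bz,z\rangle$, a Hamiltonian whose flow is $e^{itB}$.

Solutions of \eqref{e:eq} are understood in the sense of Duhamel's formula. They exist for all times because $\nabla h:\HH\to\HH^s$ is globally Lipschitz, and we denote the flow by $\phi_H^t$. If $H$ and $H'$ correspond to $h$ and $h'$ with $[h]_1,[h']_1\leq 1$, Gronwall's lemma gives
\begin{equation}
\label{e:gronwall}
\|\phi_H^t(z)-\phi_{H'}^t(z)\|_1\leq [h-h']_1\,e^{3|t|}\,\|z\|_1 .
\end{equation}
We say that $H$ and $H'$ are close if $h$ and $h'$ are close in $\PP$.

We begin by diagonalizing $A$. We use the Weyl--von Neumann theorem: a bounded self-adjoint operator on a separable Hilbert space acquires an orthonormal basis of eigenvectors after a compact self-adjoint perturbation of arbitrarily small norm. We also use Weyl's theorem that compact perturbations preserve the essential spectrum. See \cite[Theorems X.2.1 and IV.5.35]{kato}.

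\begin{lem}
\label{l:diag}
There are bounded self-adjoint operators $K$, with $Q_K$ arbitrarily small in $\PP$, such that $A_0:=A+K$ has an orthonormal basis of eigenvectors $(e_j)_{j\in\N}$ whose eigenvalues $\lambda_j$ satisfy:
\begin{enumerate}[(a)]
\item $\lambda_j\in\Omega$, and $\|e_j\|_k\leq(\lambda_j+2)^{k/2}$ for every $k$;
\item every nonempty open subset of $\Omega$ contains $\lambda_j$ for infinitely many $j$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\geq 1$, let $\HH_m$ be the spectral subspace of $A$ for the interval $[m,m+1)$, and let $0<\varepsilon_m<\frac13$. We diagonalize $A|_{\HH_m}$ by a compact perturbation of norm less than $\varepsilon_m$. The resulting eigenvalues are $\varepsilon_m$-close to $\sigma(A)=\overline\Omega$. If there are infinitely many of them, counted with multiplicity, their distances from $\overline\Omega$ tend to zero by Weyl's theorem. Hence a further compact diagonal perturbation, of norm less than $2\varepsilon_m$, moves all of them into $\Omega$.

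Let $K$ be the direct sum of all these perturbations. If $(\varepsilon_m)$ decays faster than every power, then $K:\HH\to\HH^k$ is compact, with norm at most $\sup_m 3\varepsilon_m(m+1)^{k/2}$. So $Q_K$ belongs to $\PP$ and can be made arbitrarily small. If $e_j\in\HH_m$ then $\lambda_j\geq m-1$, which gives (a). Since $\sigma(A)$ has no isolated points, it is the essential spectrum of $A$, and hence of $A_0$. This gives (b).
\end{proof}

We fix such an operator $K$ with $[Q_K]_1<\frac1{10}$, and we use on $\HH^1$ the equivalent norm
\[
\|z\|:=|A_0^{1/2}z|,
\]
for which the vectors $e_j$ are orthogonal. We call $H$ \emph{admissible} if $[h]_1<\frac1{10}$. This is an open condition. It implies that $\frac12\|v\|^2\leq d^2H(z)[v,v]\leq\frac32\|v\|^2$, and therefore
\begin{gather}
\label{e:size}
\tfrac14\|z\|^2\leq H(z)\leq\tfrac34\|z\|^2,\\
\label{e:lip}
|H(z)-H(v)|\leq\tfrac32\max\{\|z\|,\|v\|\}\,\|z-v\|,\\
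\label{e:radial}
|H(\mu z)-H(z)|\geq\tfrac14|\mu-1|\,\|z\|^2\qquad\forall\mu>0 .
\end{gather}

A \emph{coordinate subspace} is the complex span $E$ of finitely many vectors $e_j$. We denote by $P_E$ the orthogonal projector onto it, and we extend maps $E\to E$ to $\HH$ by letting them fix the remaining coordinates. A \emph{model} is a triple $(E,B,\Phi)$ in which:
\begin{itemize}
\item $E$ is a coordinate subspace;
\item $B$ is an operator on $E$ which is diagonal in the basis $(e_j)$ and whose eigenvalues, called frequencies, lie in $\Omega$;
\item $\Phi=g_1\circ\dots\circ g_n$, where $E_1\subset\dots\subset E_n\subset E$ are coordinate subspaces and $g_i$ is a compactly supported symplectomorphism of $E_i$ fixing the origin. We allow $\Phi=\mathrm{id}$.
\end{itemize}
The Hamiltonian of the model and its flow are given, for $x\in E$ and $w\in E^\perp\cap\HH^1$, by
\begin{equation}
\label{e:model}
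H(x+w)=Q_B(\Phi^{-1}(x))+Q_{A_0}(w),\qquad
\phi_H^t(x+w)=\Phi\bigl(e^{itB}\Phi^{-1}(x)\bigr)+e^{itA_0}w .
\end{equation}
Lemma \ref{l:operations} below shows that $H$ has the form \eqref{e:eq} with $h\in\PP$. We can always enlarge $E$ without changing $H$, by giving each new vector $e_j$ the frequency $\lambda_j$. The theorem rests on the following result.

\begin{prop}
\label{p:main}
There is an absolute constant $c$ with the following property. Let $(E,B,\Phi)$ be a model with admissible Hamiltonian $H$, and let $0<\delta<\frac1{10}$ and $R>1$. Then there are models with Hamiltonian $H'$ arbitrarily close to $H$, each with a number $T>0$, such that the following holds. If $z,v\in\HH^1$ and $r:=\|z\|$ satisfy
\begin{equation}
\label{e:hyp}
R^{-1}\leq r\leq R,\quad \|z-P_Ez\|\leq\delta r,\quad \|v-P_Ev\|\leq\delta r,\quad |H(z)-H(v)|\leq\delta r^2,
\end{equation}
then the inequality
\[
\|\phi_{H'}^t(z)-v\|\leq c\,\delta r
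\]
holds for some $t\in[0,T]$, and also for some $t\in[-T,0]$.
\end{prop}

\begin{proof}[Proof of the theorem]
We may assume that $\varepsilon<\frac1{10}$ and $[Q_K]_k<\varepsilon/2$. Let $(\delta_n)_{n\geq1}$ be a sequence in $\{1/m\mid m\geq 11\}$ taking each of these values infinitely often. We start from a model whose Hamiltonian is $H_1=Q_{A_0}$. Given a model with admissible Hamiltonian $H_n$ and perturbation $h_n$, we enlarge its subspace to a subspace $E^{(n)}$ containing $e_1,\dots,e_n$. Then we apply Proposition \ref{p:main} with $\delta=\delta_n$ and $R=n+1$, obtaining $H_{n+1}$ and a time $T_n$. At this step we require that
\[
[h_{n+1}-h_n]_{k+n}<2^{-n-1}\min\bigl\{\varepsilon,\,e^{-3T_1},\dots,e^{-3T_{n-1}}\bigr\}.
\]
All the $H_n$ are then admissible, and $(h_n)$ converges in $\PP$ to some $h$ with $[h]_k<\varepsilon$. Let $H$ be the corresponding Hamiltonian. Since $[h-h_{n+1}]_1\leq2^{-n}e^{-3T_n}$, inequality \eqref{e:gronwall} gives
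\begin{equation}
\label{e:close}
\|\phi_H^t(z)-\phi_{H_{n+1}}^t(z)\|_1\leq2^{-n}\|z\|_1\qquad\mbox{for } |t|\leq T_n .
\end{equation}
Each $H_n$ is preserved by its flow \eqref{e:model}, so by \eqref{e:gronwall} the same is true for $H$.

The level $\{H=0\}$ consists of the origin. Let $H(z)=H(v)>0$ and fix $m\geq11$. As $n\to\infty$, the projectors $P_{E^{(n)}}$ converge strongly to the identity of $\HH^1$, and $H_n(z)-H_n(v)$ tends to zero. Hence the assumptions \eqref{e:hyp} of the $n$-th step hold for all large $n$ with $\delta_n=1/m$. By Proposition \ref{p:main} and \eqref{e:close}, both half-orbits of $z$ under $\phi_H^t$ have distance at most $c\|z\|/m$ from $v$. Since $m$ is arbitrary, both contain $v$ in their closure.
\end{proof}

\begin{proof}[Proof of the corollary]
(i) Take $A$ with spectrum $[1,1+\varepsilon]$, so that $\HH^1=\HH$. For small $\varepsilon$, the function $H$ is uniformly convex and $C^k$-close to $\frac12|z|^2$ on the ball of radius $2$. By the implicit function theorem, $\{H=\frac12\}$ is a radial graph which is $C^k$-close to the unit sphere. The Reeb vector field of the restriction of the standard Liouville form is, up to sign, $X_H$ divided by $\frac12dH(z)[z]$. This function is bounded and bounded away from zero on the level, so the Reeb flow is complete and has the same orbits as $X_H$.

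(ii) Closed balls of $H^s$ are closed in $H^1$. If a half-orbit were bounded in $H^s$, its whole energy level would be contained in $H^s$. This is absurd, because a positive level meets every ray of $H^1$.
\end{proof}

\section{Building blocks}

It remains to prove Proposition \ref{p:main}. We first list the changes which we are allowed to make to a model.

\begin{lem}
\label{l:operations}
Let $(E,B,\Phi)$ be a model. Its Hamiltonian $H$ has the form \eqref{e:eq} with $h\in\PP$. Moreover:
\begin{enumerate}[(a)]
\item for fixed $E$ and $\Phi$, the function $h\in\PP$ depends continuously on the frequencies;
\item there are models $(E\oplus E',B\oplus B,\Phi)$ whose Hamiltonian is arbitrarily close to $H$, where the coordinate subspace $E'$ is identified with $E$ by a bijection of their bases;
\item if $g$ is a compactly supported symplectomorphism of $E$ with $Q_B\circ g=Q_B$, then $(E,B,\Phi\circ g)$ is a model with the same Hamiltonian $H$.
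\end{enumerate}
\end{lem}

\begin{proof}
Set $a_j(z):=\frac12|z_j|^2$, where $z_j$ is the $j$-th coordinate of $z$. For $e_j\in E$ we have
\[
a_j\circ\Phi^{-1}=a_j+\sum_{i=1}^n\,(a_j\circ g_i^{-1}-a_j)\circ g_{i-1}^{-1}\circ\dots\circ g_1^{-1}.
\]
The function $a_j\circ g_i^{-1}-a_j$ vanishes if $e_j\notin E_i$, and otherwise is a compactly supported smooth function of $P_{E_i}z$. The maps $g_1,\dots,g_{i-1}$ are diffeomorphisms of $E_i$, so the $i$-th summand is again a compactly supported function of $P_{E_i}z$. Since $\Phi(0)=0$ and $E\subset\HH^k$ for all $k$, we deduce that $a_j\circ\Phi^{-1}\in\PP$. Denoting the frequencies by $b_j$, we have
\[
h=Q_K+\sum_{e_j\in E}\bigl(b_j\,a_j\circ\Phi^{-1}-\lambda_ja_j\bigr).
\]
This proves the first claim and (a).

For (b), Lemma \ref{l:diag} (b) allows us to choose distinct vectors $e_{j'}\notin E$, one for each $e_j\in E$, with $\lambda_{j'}$ arbitrarily close to $b_j$. Let $E'$ be their span. Giving $e_{j'}$ the frequency $b_j$ changes $h$ by $\sum_j(b_j-\lambda_{j'})a_{j'}$, which is arbitrarily small in $\PP$ by Lemma \ref{l:diag} (a). Statement (c) follows from \eqref{e:model}, because a map preserving $Q_B$ fixes the origin.
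\end{proof}

The maps $g$ in (c) will be obtained as follows. Let $J\subset(0,+\infty)$ be a compact interval and let $\chi$ be a smooth function with compact support in $(0,+\infty)$ which equals $1$ near $J$. Let $G_t$ be a time-dependent Hamiltonian on $E\setminus\{0\}$ which is invariant under the flow of $Q_B$. Then the time-one map of $\chi(Q_B)G_t$ is compactly supported, preserves $Q_B$, and agrees with the time-one map of $G_t$ on the shell $\{Q_B\in J\}$. We call it the \emph{cut-off to $J$} of the latter map.

On a double space $E\oplus E$ we shall use the linear maps
\[
S(x,y):=(y,x),\qquad D(x,y):=(x,-y),\qquad U(x,y):=\tfrac1{\sqrt2}(x+y,x-y).
\]
They are self-adjoint and unitary, they commute with $B\oplus B$, and $UDU=S$. Since $U=e^{i\pi(I-U)/2}$ is the time-one map of a quadratic Hamiltonian which is invariant under the flow of $Q_{B\oplus B}$, it has a cut-off to any $J$.

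The next lemma says that a whole family of orbits can be led through several small open sets. Rearranging small cubes in this way goes back to Katok \cite{kat73}; see also \cite{hp16}.

\begin{lem}
\label{l:route}
Let $O$ be a connected symplectic manifold of dimension $d\geq2$, and let $\psi_s$ be the local flow of a Hamiltonian vector field $X$ on it. Let $L$ be a compact subset of a hypersurface $Y$ which is transverse to $X$, and let $V_1,\dots,V_m\subset O$ be nonempty open sets. Then there is a Hamiltonian diffeomorphism $\gamma$, generated by a Hamiltonian with compact support in $O$, such that for every $p\in L$ and every $j$ there is $s$ with $\gamma(\psi_s(p))\in V_j$.
\end{lem}

\begin{proof}
After shrinking $Y$ around $L$, the map $(s,p)\mapsto\psi_s(p)$ embeds $(-\eta,\eta)\times Y$ into $O$ for some $\eta>0$. By the Hamiltonian flow box theorem, we can cover $L$ by finitely many compact sets $L_i$, each contained in an open coordinate cube $Y_i\subset Y$ whose coordinates, together with $s$, are Darboux coordinates on $(-\eta,\eta)\times Y_i$.

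For each triple $\nu=(i,j,\kappa)$ with $1\leq j\leq m$ and $\kappa\in(\Z/4\Z)^{d-1}$, choose an open interval $I_\nu\subset(-\eta,\eta)$ and a point $s_\nu\in I_\nu$, in such a way that these intervals are pairwise disjoint. The boxes $M_\nu:=I_\nu\times Y_i$ are then pairwise disjoint. Compactly supported Hamiltonian diffeomorphisms act transitively on ordered tuples of distinct points of $O$. So there are such a diffeomorphism $\gamma_0$ and nonempty open sets $N_\nu$, relatively compact in $M_\nu$, with $\gamma_0(N_\nu)\subset V_j$ for every $\nu=(i,j,\kappa)$.

For small $\sigma>0$, tile $\R^{d-1}$ by the closed cubes of side $\sigma$ centered at the points $\sigma n$, $n\in\Z^{d-1}$. Fix $\nu=(i,j,\kappa)$. For each $n\equiv\kappa$ mod $4$ whose tile meets $L_i$, consider the closed $d$-dimensional cube of side $\sigma$ centered at $(s_\nu,\sigma n)\in M_\nu$. There are $O(\sigma^{1-d})$ such cubes, and their centers belong to a translate $\Lambda$ of the lattice $4\sigma\Z^d$. The number of cubes of side $\sigma$ which are centered on $\Lambda$ and contained in $N_\nu$ is of order $\sigma^{-d}$. Thus, for small $\sigma$, there is room for all our cubes in $N_\nu$.

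We move them there one at a time. We first translate a cube along the diagonal by $(2\sigma,\dots,2\sigma)$. Then we slide it along edges of the grid with vertex set $\Lambda+(2\sigma,\dots,2\sigma)$, and finally we translate it back along the diagonal to a vacant site in $N_\nu$. During this motion its center keeps $\ell^\infty$-distance at least $2\sigma$ from the centers of the other cubes. For small $\sigma$, the whole motion can be kept inside $M_\nu$. Cutting off the linear Hamiltonians which generate these translations, we obtain a Hamiltonian diffeomorphism $\gamma_\nu$, compactly supported in $M_\nu$, which maps all the cubes into $N_\nu$.

Set $\gamma:=\gamma_0\circ\prod_\nu\gamma_\nu$. Let $p\in L_i$ belong to the tile of index $n$, and let $\nu=(i,j,n \bmod 4)$. Then $\psi_{s_\nu}(p)$ belongs to one of the cubes of $M_\nu$, and so $\gamma$ maps it into $V_j$.
\end{proof}

We apply this lemma to the exchange of energy between two copies of a periodic system. In the next statement $B$ also denotes the operator $B\oplus B$ on $F\oplus F$, and $Q$ is its quadratic Hamiltonian.

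\begin{lem}
\label{l:exchange}
Let $B$ be a positive operator on a finite dimensional Hermitian space $F$, with $e^{i\tau B}=I$ for some $\tau>0$. Let $\Gamma\subset F$ be a nonempty compact set of points with trivial stabilizer for the action $e^{itB}$ of $\R/\tau\Z$. Let $0<\theta<1$ and $\rho>0$, and let $J\subset(0,+\infty)$ be a compact interval. Then there is a compactly supported symplectomorphism $g$ of $F\oplus F$ with $Q\circ g=Q$ and with the following property. If $\zeta=(x,y)$ and $\xi=(x',y')$ satisfy
\begin{equation}
\label{e:pair}
x\in\Gamma,\qquad Q_B(y)\leq\theta\,Q_B(x),\qquad Q_B(y')\geq\theta\,Q_B(x'),\qquad Q(\zeta)=Q(\xi)\in J,
\end{equation}
then $g(\zeta)=\zeta$, and $|g(e^{itB}e^{isS}\zeta)-\xi|<\rho$ for some $(t,s)\in\R^2$.
\end{lem}

\begin{proof}
The points of $F\oplus F$ with nontrivial stabilizer form a finite union of proper complex subspaces. Let $\Sigma^*$ be the complement of this union in the ellipsoid $\Sigma:=\{Q=1\}$, and let $\pi:\Sigma^*\to W$ be the quotient by the circle action. By symplectic reduction, $W$ is a symplectic manifold of positive dimension. The flow $e^{isS}$ commutes with the circle action and induces a Hamiltonian flow $\psi_s$ on $W$. The open cone
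\[
\mathcal C:=\{(x,y)\mid Q_B(y)>\theta\,Q_B(x)\}
\]
is invariant under the circle action and connected. It remains connected after the removal of finitely many subspaces of real codimension at least $2$. Hence $O:=\pi(\mathcal C\cap\Sigma^*)$ is a connected open subset of $W$.

The points $\zeta$ which satisfy the first two conditions in \eqref{e:pair} form a compact set and have trivial stabilizer. Projecting them radially to $\Sigma^*$, and then to $W$, we obtain a compact set $Z\subset W$. The function $f(x,y):=Q_B(y)-Q_B(x)$ descends to $W$ and is negative on $Z$. From
\[
e^{isS}(x,y)=(x\cos s+iy\sin s,\ y\cos s+ix\sin s)
\]
we see that $f(\psi_s(p))=f(p)\cos2s+\beta(p)\sin2s$ for some function $\beta$. For $p\in Z$, this function of $s$ has a zero in $(0,\pi/2)$, and all its zeros are simple. Therefore,
\[
L:=\{\psi_s(p)\mid p\in Z,\ s\in[0,\pi/2],\ f(\psi_s(p))=0\}
\]
is a compact set meeting the orbit of every point of $Z$, and near $L$ the set $\{f=0\}$ is a hypersurface transverse to the flow. Since $\theta<1$, we have $L\subset O$.

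The compact set $\overline{\mathcal C}\cap\Sigma$ is the closure of $\mathcal C\cap\Sigma^*$. So there are nonempty open sets $V_1,\dots,V_m\subset\mathcal C\cap\Sigma^*$ such that every ball of radius $\rho/\sqrt{\max J}$ centered on $\overline{\mathcal C}\cap\Sigma$ contains one of them. Lemma \ref{l:route}, applied to $L$ and to the open sets $\pi(V_j)$, gives a diffeomorphism $\gamma$ generated by a Hamiltonian with compact support in $O$.

We pull this Hamiltonian back to $\Sigma^*$, extend it by zero to $\Sigma$, and then extend it to a positively $2$-homogeneous function on $(F\oplus F)\setminus\{0\}$. The result is smooth, invariant under the circle action, and supported in $\mathcal C$. Its time-one map $\hat g$ preserves $Q$, commutes with the circle action and with dilations, and induces $\gamma$ on $W$. Let $g$ be the cut-off of $\hat g$ to $J$.

Let $\zeta$ and $\xi$ satisfy \eqref{e:pair}, and let $e$ be their common energy. Since $\zeta\notin\mathcal C$, we have $g(\zeta)=\zeta$. Choose $j$ such that $\sqrt e\,V_j$ lies in the ball of radius $\rho$ around $\xi$. By the choice of $\gamma$, there is $s$ such that the circle orbit of $\hat g(e^{isS}\zeta/\sqrt e)$ meets $V_j$. Since $\hat g$ commutes with the circle action and with dilations, there is $t$ such that $g(e^{itB}e^{isS}\zeta)\in\sqrt e\,V_j$.
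\end{proof}

\section{Construction of the Hamiltonian $H'$}

We now prove Proposition \ref{p:main}. Let $(E,B,\Phi)$, $\delta$ and $R$ be as in its statement, and set
\[
J:=\bigl[\tfrac15R^{-2},R^2\bigr],\qquad \theta:=4\delta^2 .
\]
By \eqref{e:size}, every admissible Hamiltonian takes values in $J$ on the set $\{\frac9{10}R^{-1}\leq\|z\|\leq R\}$. We shall modify the model finitely many times by means of Lemma \ref{l:operations}. Each modification changes the Hamiltonian by as little as we wish, once the previous choices have been made. In particular, we may assume that all the Hamiltonians below are admissible and differ from $H$ by at most $\delta\|\cdot\|^2$.

The first doubling produces a periodic system in which points with a small tail have the full period.

\begin{lem}
\label{l:free}
There are models $(F,B_1,\Phi_1)$ with $F\supset E$ and with Hamiltonian arbitrarily close to $H$ such that, for some integer $q\geq1$, we have $e^{2\pi iqB_1}=I$ and every point of the compact set
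\[
\Gamma:=\Phi_1^{-1}\bigl(\bigl\{z\in F\ \big|\ \tfrac9{10}R^{-1}\leq\|z\|\leq R,\ \|z-P_Ez\|\leq\tfrac12\|P_Ez\|\bigr\}\bigr)
\]
has trivial stabilizer for the action $e^{itB_1}$ of $\R/2\pi q\Z$.
\end{lem}

\begin{proof}
By Lemma \ref{l:operations} (b), we pass to a model $(F,B\oplus B,\Phi)$ with $F=E\oplus E'$, whose Hamiltonian we denote by $\widetilde H$. Let $g_1$ be the cut-off of $U$ to $J$ and set $\Phi_1:=\Phi\circ g_1$. By Lemma \ref{l:operations} (c), this does not change $\widetilde H$. Now let $q$ be large and choose integers $p_j$ with $|p_j/q-b_j|\leq1/q$, where the $b_j$ are the frequencies of $B$. We give the frequency $p_j/q$ to $e_j\in E$ and the frequency $(p_j+1)/q$ to its copy in $E'$. This defines $B_1$. For large $q$ these frequencies belong to the open set $\Omega$, and the change of the Hamiltonian is arbitrarily small by Lemma \ref{l:operations} (a).

Let $z\in\Phi_1(\Gamma)$ and write $\Phi^{-1}(z)=(x,y)\in E\oplus E'$. The map $\Phi$ fixes the origin and acts on $E$ only, so $y=z-P_Ez$ and \eqref{e:size} gives
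\[
Q_B(y)=\widetilde H(z-P_Ez)\leq\tfrac3{16}\|P_Ez\|^2<\tfrac14\|P_Ez\|^2\leq\widetilde H(P_Ez)=Q_B(x).
\]
Thus $|x_j|\neq|y_j|$ for some $j$. Since $\widetilde H(z)\in J$, we have $\Phi_1^{-1}(z)=U(x,y)$, and the two coordinates $(x_j\pm y_j)/\sqrt2$ of this point are both nonzero. If $e^{itB_1}$ fixes it, then $tp_j/q$ and $t(p_j+1)/q$ belong to $2\pi\Z$, and hence $t\in2\pi q\Z$.
\end{proof}

We double a second time, obtaining a model $(F\oplus F',B_1\oplus B_1,\Phi_1)$ with Hamiltonian $\widehat H$. As before, we write $B_1$ for $B_1\oplus B_1$ and $Q$ for its quadratic Hamiltonian, so that $\widehat H=Q\circ\Phi_1^{-1}$ on $F\oplus F'$. By uniform continuity, there is $\rho>0$ such that
\begin{equation}
\label{e:rho}
\|\Phi_1(\xi')-\Phi_1(\xi)\|\leq\delta/R\qquad\mbox{whenever } Q(\xi),Q(\xi')\in J\mbox{ and }|\xi'-\xi|<\rho .
\end{equation}
Let $g$ be given by Lemma \ref{l:exchange} for the data $B_1$, $\tau=2\pi q$, $\Gamma$, $\theta$, $\rho$, $J$. Let $g_2$ be the cut-off to $J$ of the map $U$ of $F\oplus F'$. For a small irrational number $\eta$, we define $H'$ to be the Hamiltonian of the model
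\[
(F\oplus F',\ B_1+\eta D,\ \Phi_1\circ g\circ g_2).
\]
For $\eta=0$ this Hamiltonian is $\widehat H$, by Lemma \ref{l:operations} (c). So $H'$ is arbitrarily close to $\widehat H$, by Lemma \ref{l:operations} (a).

Let $\zeta$ and $\xi$ satisfy \eqref{e:pair}, with $B_1$ in place of $B$. The flow of $Q_{B_1+\eta D}$ preserves the shell $\{Q\in J\}$, on which $g_2=U$. Using $g(\zeta)=\zeta$ and $UDU=S$, we obtain from \eqref{e:model}
\begin{equation}
\label{e:flow}
\phi_{H'}^t(\Phi_1(\zeta))=\Phi_1\bigl(g(e^{itB_1}e^{i\eta tS}\zeta)\bigr).
\end{equation}
Since $\eta$ is irrational, both halves of the line $t\mapsto(t,\eta t)$ are dense in the torus $\R/2\pi q\Z\times\R/2\pi\Z$. By Lemma \ref{l:exchange}, the inequality $|g(e^{itB_1}e^{i\eta tS}\zeta)-\xi|<\rho$ therefore holds for some positive $t$ and for some negative $t$. This inequality is strict and the set of pairs satisfying \eqref{e:pair} is compact, so these times can be bounded in absolute value by a number $T$ independent of the pair. By \eqref{e:rho} and \eqref{e:flow}, we conclude that
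\begin{equation}
\label{e:reach}
\|\phi_{H'}^t(\Phi_1(\zeta))-\Phi_1(\xi)\|\leq\delta/R
\end{equation}
for some $t\in[0,T]$ and for some $t\in[-T,0]$.

\medskip

It remains to associate such a pair with any $z$ and $v$ satisfying \eqref{e:hyp}. Let $P$ be the projector onto $F\oplus F'$. Below, $c_1,c_2,\dots$ are absolute constants.

\begin{lem}
\label{l:pair}
If $z$ and $v$ satisfy \eqref{e:hyp}, then there is a pair $\zeta,\xi$ satisfying \eqref{e:pair}, with $B_1$ in place of $B$, such that
\[
\Phi_1(\zeta)=Pz\qquad\mbox{and}\qquad\|\Phi_1(\xi)-v\|\leq c_1\delta r .
\]
\end{lem}

\begin{proof}
Set $\zeta=(x,y):=\Phi_1^{-1}(Pz)$. Since $\Phi_1$ acts on $F$ only, we have $x=\Phi_1^{-1}(P_Fz)$ and $y=Pz-P_Fz$. By \eqref{e:hyp}, the vectors $P_Ez$, $P_Fz$ and $Pz$ have norm between $\frac9{10}r$ and $r$, while $y$ and $P_Fz-P_Ez$ have norm at most $\delta r$. It follows that $x\in\Gamma$ and that $e:=Q(\zeta)=\widehat H(Pz)$ belongs to $J$. Moreover, \eqref{e:size} gives
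\[
Q_{B_1}(y)=\widehat H(y)\leq\tfrac34\delta^2r^2\leq\theta\cdot\tfrac15r^2\leq\theta\,\widehat H(P_Fz)=\theta\,Q_{B_1}(x).
\]

We turn to $\xi$. By \eqref{e:size} and the last condition in \eqref{e:hyp}, we have $\frac15r^2\leq\|v\|^2\leq4r^2$. Choose any $y_1\in F'$ with $\|y_1\|=4\delta\|v\|$ and set $v_1:=P_Ev+y_1$. Then
\[
\|v_1-v\|\leq9\delta r\qquad\mbox{and}\qquad\|v_1\|\geq\|P_Ev\|\geq r/3 .
\]
Let $\mu>0$ be such that $\widehat H(\mu v_1)=e$, and set $\xi=(x',y'):=\Phi_1^{-1}(\mu v_1)$. Then $Q(\xi)=e$ and, again by \eqref{e:size},
\[
Q_{B_1}(y')=\widehat H(\mu y_1)\geq4\delta^2\mu^2\|v\|^2\geq\theta\,\widehat H(\mu P_Ev)=\theta\,Q_{B_1}(x').
\]
So the pair $\zeta,\xi$ satisfies \eqref{e:pair}.

Finally, consider the list of numbers
\[
\widehat H(v_1),\quad\widehat H(v),\quad H(v),\quad H(z),\quad\widehat H(z),\quad\widehat H(Pz)=e .
\]
By \eqref{e:lip}, \eqref{e:hyp} and the bound $|\widehat H-H|\leq\delta\|\cdot\|^2$, consecutive terms differ by at most $c_2\delta r^2$. Hence \eqref{e:radial} gives
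\[
\|\mu v_1-v_1\|=|\mu-1|\,\|v_1\|\leq\frac{4\,|e-\widehat H(v_1)|}{\|v_1\|}\leq60\,c_2\,\delta r .
\]
Since $\Phi_1(\xi)=\mu v_1$, the lemma holds with $c_1=60c_2+9$.
\end{proof}

By \eqref{e:model}, we have
\[
\phi_{H'}^t(z)=\phi_{H'}^t(Pz)+e^{itA_0}(z-Pz),
\]
and the last term has norm $\|z-Pz\|\leq\delta r$ for every $t$. Together with \eqref{e:reach}, Lemma \ref{l:pair} and the inequality $1/R\leq r$, this yields
\[
\|\phi_{H'}^t(z)-v\|\leq(c_1+2)\,\delta r
\]
for some $t\in[0,T]$ and for some $t\in[-T,0]$. The proof of Proposition \ref{p:main} is complete.

\begin{rem}
{\rm The Hamiltonian of a model has invariant subspaces of arbitrarily large finite dimension, and each of them contains periodic orbits on every positive level. The theorem is consistent with this because the step at which a given vector is first treated depends on how fast its tail decays. In particular, the proof gives no bound, uniform over an energy level, on the time needed to enter a given open set.}
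\end{rem}

\end{document}
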